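\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\GT}{\textsc{Grid Tiling}}
\newcommand{\ax}{\langle t\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\poly}{poly}

\title{Recognizing hyperbolic grid graphs:\\ from polynomial time to NP-completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of deciding whether an $n$-vertex graph is a subgraph of a fixed regular tiling of the hyperbolic plane. It can be solved in $n^{O(\log n)}$ time, and it has been open whether polynomial time is possible. We show that this is impossible for every such tiling unless $\mathsf{FPT}=\mathsf{W[1]}$. If \textsc{3-SAT} with $m$ clauses needs $2^{m^{1-o(1)}}$ time, then recognition needs $n^{(\log n)^{1-o(1)}}$ time and is \textsf{NP}-intermediate.

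More generally, we replace the tiling by any Gromov-hyperbolic vertex-transitive graph with finite vertex stabilizers. The complexity of recognition turns out to be governed by the conformal dimension $Q$ of the boundary. The problem is polynomial if $Q=0$. If $Q\geq1$, then the above lower bounds hold, and there is an algorithm with running time $2^{n^{1-1/Q+o(1)}}$. If $Q>1$, then the problem is \textsf{NP}-complete, under a condition on the torsion of the automorphism group. In particular, recognition is \textsf{NP}-complete but subexponential for the compact regular honeycombs of $\Hyp^3$ and $\Hyp^4$. All these results also hold for induced subgraphs.
\end{abstract}

\section{Introduction}

Negative curvature makes many algorithmic problems easier. A basic example is given by \emph{hyperbolic grid graphs}, the finite subgraphs of the graph $T_{p,q}$ of the tiling of $\Hyp^2$ by regular $p$-gons with $q$ tiles at each vertex, where $1/p+1/q<1/2$. They have treewidth $O(\log n)$~\cite{KB,Kop}, so \textsc{Independent Set}, \textsc{Hamiltonian Cycle} and many other problems are polynomial on them. For hyperbolic disk graphs one obtains quasi-polynomial algorithms~\cite{KB,BHKWW}.

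In this paper we ask how hard it is to tell whether a graph is a hyperbolic grid graph. Bhatt and Cosmadakis~\cite{BC} proved that recognizing subgraphs of the Euclidean square grid is \textsf{NP}-complete. Kisfaludi-Bak~\cite{KB} asked whether the hyperbolic problem is polynomial. He also suggested the hyperbolic plane as a source of \textsf{NP}-intermediate problems, and proposed to extend the theory to Gromov-hyperbolic spaces. Ingervo and Kisfaludi-Bak~\cite{IK} recently gave an $n^{O(\log n)}$ recognition algorithm for every fixed tiling. They asked whether there is a quasi-polynomial lower bound, whether higher-dimensional tilings admit $2^{o(n)}$ algorithms, and whether their running time is achievable for large $q$. As they point out, the lower bound technique of~\cite{KB} needs locally dense graphs, so it does not apply to tilings.

We work in the following setting. A \emph{host} is an infinite, connected, locally finite, vertex-transitive graph $X$ that is Gromov-hyperbolic, and whose automorphism group $\Gamma$ has finite vertex stabilizers. Thus $\Gamma$ is a hyperbolic group. The graphs of compact regular hyperbolic tilings are hosts (see Appendix~\ref{app}), and every infinite hyperbolic group has a Cayley graph that is a host~\cite{LS}. For a fixed host $X$, \emph{recognition} is the problem of deciding whether a given $n$-vertex graph $H$ is isomorphic to a subgraph of $X$. The three theorems below hold both for this problem and for its induced variant. Both are in \textsf{NP}, since $\Gamma$ has a linear time word problem.

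\paragraph*{Our contribution.}
An instance of \GT~\cite{Cyg} consists of sets $W_{a,b}\subseteq[N]^2$ for $a,b\in[k]$. It asks for $x_1,\dots,x_k,y_1,\dots,y_k\in[N]$ with $(x_a,y_b)\in W_{a,b}$ for all $a,b$. The problem is \textsf{NP}-hard, and $\mathsf{W[1]}$-hard with parameter $k$.

The lower bounds of~\cite{KB} assume the Exponential Time Hypothesis, which has very recently been reported to be false (see~\cite{MIT}). We therefore state an unconditional reduction, and draw consequences from two weaker assumptions. One is $\mathsf{FPT}\neq\mathsf{W[1]}$. The other, which we call \emph{almost-ETH}, says that there is no $\eps>0$ for which \textsc{3-SAT} with $m$ clauses can be solved in $2^{O(m^{1-\eps})}$ time.

\begin{theorem}\label{thm:tiling}
Let $X=T_{p,q}$ with $1/p+1/q<1/2$. Given an instance of \GT, we can compute in $\poly(2^k,N)$ time a graph that is an induced subgraph of $X$ if the instance has a solution, and is not a subgraph of $X$ otherwise. Consequently, recognition is not polynomial unless $\mathsf{FPT}=\mathsf{W[1]}$, and under almost-ETH it has no $n^{O((\log n)^{1-\eps})}$ algorithm for any $\eps>0$.
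\end{theorem}

Our second contribution is a classification of hosts. Let $Q$ be the (Ahlfors regular) \emph{conformal dimension} of the boundary $\partial X$. We have $Q=0$ if $\Gamma$ is virtually free, and $Q\geq1$ otherwise. For tilings of $\Hyp^d$ we have $Q=d-1$.

\begin{theorem}\label{thm:class}
Let $X$ be a host.
\begin{enumerate}
\item[(i)] If $Q=0$, then recognition is polynomial.
\item[(ii)] If $Q\geq1$, then recognition can be solved in $2^{O(n^{1-1/Q+\eps})}$ time for every $\eps>0$.
\item[(iii)] If $Q\geq1$, then all conclusions of Theorem~\ref{thm:tiling} hold for $X$.
\item[(iv)] If $Q>1$ and $\Gamma$ has a finite index subgroup without elements of order two, then recognition is \textsf{NP}-complete.
\end{enumerate}
\end{theorem}

So under almost-ETH, and apart from the torsion condition, recognition is polynomial, \textsf{NP}-intermediate or \textsf{NP}-complete according as $Q=0$, $Q=1$ or $Q>1$. The upper bounds all come from one algorithm, which also recovers the bound of~\cite{IK} for fixed tilings. See Table~\ref{tab}.

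\begin{theorem}\label{thm:alg}
Suppose that the $n$-vertex subgraphs of a host $X$ have treewidth at most $\tau(n)$, where $\tau\geq1$ is nondecreasing, efficiently computable, and satisfies $\tau(2n)=O(\tau(n))$. Then recognition can be solved in $n^{O(\tau(n))}$ time.
\end{theorem}

\begin{table}[t]
\centering
\begin{tabular}{l|ll}
Host & Algorithm & Hardness\\ \hline
$Q=0$ & $\poly(n)$ & \\
regular tilings of $\Hyp^2$ & $n^{O(\log n)}$~\cite{IK} & $n^{(\log n)^{1-o(1)}}$\\
$Q=1$ & $2^{n^{o(1)}}$ & $n^{(\log n)^{1-o(1)}}$\\
regular honeycombs of $\Hyp^d$, $d=3,4$ & $2^{O(n^{1-1/(d-1)}\log n)}$ & \textsf{NP}-complete\\
$Q>1$, virtually no $2$-torsion & $2^{n^{1-1/Q+o(1)}}$ & \textsf{NP}-complete\\ \hline
\end{tabular}
\caption{The complexity of recognition. The quasi-polynomial lower bounds assume almost-ETH.}\label{tab}
\end{table}

The difficulty in Theorem~\ref{thm:tiling} is that separators have only $O(\log n)$ vertices, all of bounded degree, so gadgets with a constant number of states cannot carry enough information. We use long rigid \emph{bricks} that slide along curves equidistant from a line. The position of a brick stores $\Theta(\log n)$ bits, and there is room for $\Theta(\log n)$ rows of bricks. As in~\cite{BC}, constraints are enforced by collisions of rigid parts. Negative curvature keeps the bricks in their rows without an enclosing frame.

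Finally, in Appendix~\ref{app} we observe that recognition becomes \textsf{NP}-hard when $q$ is part of the input, which addresses the remaining question of~\cite{IK}.

\section{Rigidity, axes and ladders}\label{sec:geom}

The goal of this section is to find a periodic grid-like structure in $X$ along which rigid graphs can slide. We use standard facts on hyperbolic spaces freely~\cite{BH,GH}. Constants may depend on $X$. We fix a vertex $o$, and write $B(v,r)$ for balls. An \emph{embedding} is an injective graph homomorphism into $X$.

\subsection{Rigid subgraphs}

For a vertex set $A$, let $A^+=\bigcup_{v\in A}B(v,R)$, where $R$ is a constant fixed below. The compactness argument in the next proof is familiar from local-to-global rigidity~\cite{ST}.

\begin{lemma}\label{lem:rigid}
Let $R$ be large enough. If $A$ is connected and $\phi$ is an embedding of $X[A^+]$, then there is a $g\in\Gamma$ such that $\phi(v)=gv$ and $\phi(B(v,R))=B(gv,R)$ for all $v\in A$.
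\end{lemma}

\begin{proof}
For $v\in A$, the map $\phi$ sends $B(v,R)$ into $B(\phi(v),R)$. These balls have the same number of vertices and edges, so $\phi$ is an isomorphism between them. Since stabilizers are finite, there is an $r$ such that an automorphism is determined by its restriction to any ball of radius $r$. For large $R$, every center-preserving isomorphism of $R$-balls agrees with an automorphism on the concentric ball of radius $r+1$. (Otherwise a limit of counterexamples with $R\to\infty$ would be an automorphism.) Let $g_v$ be this automorphism for $v\in A$. If $u,v\in A$ are adjacent, then $g_u$ and $g_v$ agree on $B(u,r)$, so $g_u=g_v$.
\end{proof}

\subsection{Choosing an axis}

An element $t\in\Gamma$ of infinite order has two fixed points $t^\pm\in\partial X$. Let $E(t)$ be the stabilizer of this pair. We use the following result of Olshanskii~\cite[Proposition~1 and Lemma~3.8]{Ols}.
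\begin{quote}
$(*)$ For every non-elementary subgroup $\Lambda\leq\Gamma$ there are a finite subgroup $F\leq\Gamma$ normalized by $\Lambda$ and an element $t\in\Lambda$ of infinite order with $E(t)=\ax\times F$.
\end{quote}
Since $F$ is normalized by $\Lambda$, it moves the vertices of the orbit $\Lambda o$ by a bounded amount. Hence $F$ fixes the limit set of $\Lambda$ pointwise.

\begin{lemma}\label{lem:axis}
If $\Gamma$ is not virtually free, then there are an element $t$ of infinite order, a finite group $F$ and a point $\xi\in\partial X$ such that $E(t)=\ax\times F$, the group $F$ fixes $\xi$, and some path in $\partial X\setminus\{t^\pm\}$ joins $\xi$ to $t\xi$.
\end{lemma}

\begin{proof}
By the theorems of Stallings and Dunwoody~\cite{Dun}, $\Gamma$ has a one-ended quasiconvex subgroup $\Lambda$. Its boundary $Z\subseteq\partial X$ is connected and locally connected, and has no cut point~\cite{BM,Swa}. It suffices to find a non-elementary $\Lambda'\leq\Lambda$ in which every element $t$ of infinite order preserves each component of $Z\setminus\{t^\pm\}$. Indeed, these components are path-connected, so we can apply $(*)$ to $\Lambda'$ and take any $\xi\neq t^\pm$ in its limit set.

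If $Z$ is a circle, as it is for $T_{p,q}$, let $\Lambda'$ be the subgroup preserving its orientation.

Otherwise, by Moore's characterization of the circle, some pair of distinct points does not disconnect $Z$. We claim that such pairs form an open set. Suppose that disconnecting pairs $\{a_i,b_i\}$ converge to a non-disconnecting pair $\{a,b\}$. As there is no cut point, the closure of each component of $Z\setminus\{a_i,b_i\}$ contains both $a_i$ and $b_i$. So the component contains a point equidistant from them. Choose such points $x_i,y_i$ in two different components. Along a subsequence they converge to points $x,y\notin\{a,b\}$, which are joined by a path avoiding $a$ and $b$. By local connectivity, for large $i$ the points $x_i,y_i$ are joined by a path avoiding $a_i$ and $b_i$, a contradiction.

Pairs of fixed points are dense in $Z\times Z$~\cite[8.2.G]{Gro}. Hence there are $g,h\in\Lambda$ whose fixed pairs are disjoint and lie in this open set. Let $\Lambda'=\langle g^l,h^l\rangle$ for a large $l$. By ping-pong, every nontrivial element of $\Lambda'$ is conjugate in $\Lambda$ to an element whose fixed pair is close to that of $g$ or $h$: cyclically reduce it, and start the word in the middle of a syllable. Thus its fixed pair does not disconnect $Z$.
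\end{proof}

Fix $t,F,\xi$ as in the lemma and a geodesic ray $z(0)=o,z(1),\dots$ to $\xi$. Fix $R$ so that Lemma~\ref{lem:rigid} holds and $F$ moves each $z(r)$ by at most $R$. Two sets are \emph{far} if their distance exceeds $2R+1$. If $A_1$ and $A_2$ are far, then $A_1^+$ and $A_2^+$ are disjoint and non-adjacent.

\begin{lemma}\label{lem:pin}
There is a constant $C$ with the following property. If $L\geq1$, $D\geq CL$, and $g\in\Gamma$ moves both $o$ and $t^Do$ by at most $L$, then $g=t^sf$ with $f\in F$ and $|s|\leq CL$.
\end{lemma}

\begin{proof}
The quasi-geodesics $(t^io)_{i=0}^D$ and $(gt^io)_{i=0}^D$ have corresponding endpoints within distance $L$. By hyperbolicity, for all but $O(L)$ indices $i$ the vertex $gt^io$ is within constant distance of some $t^{j(i)}o$. The elements $t^{-j(i)}gt^i$ lie in a fixed finite set, so for large $C$ two of them coincide. This gives $gt^{i-i'}g^{-1}=t^{j(i)-j(i')}$ with $i\neq i'$. Hence $g\in E(t)$, and $|s|=O(L)$ because $\dist(o,go)\leq L$.
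\end{proof}

\subsection{Ladders}

A \emph{ladder} of height $k$ and radius $\rho$ consists of connected sets $C_0,\dots,C_k\subseteq B(o,\rho)$ and vertices $z_0,\dots,z_{k+1}$ such that
\begin{itemize}
\item $C_i$ contains $z_i$, $tz_i$ and $z_{i+1}$, and $F$ moves $z_i$ by at most $R$;
\item the \emph{layers} $\ax C_i$ and $\ax C_{i'}$ are far whenever $|i-i'|\geq2$.
\end{itemize}
We call $t^xC_i$ the \emph{cell} $(x,i)$, and $x$ its \emph{column}. Cells that are neighbors in the grid $\mathbb Z\times\{0,\dots,k\}$ intersect. There is an integer $w=O(\rho)$ such that cells whose columns differ by at least $w$ are far.

\begin{lemma}\label{lem:ladder}
A ladder of height $k$ and radius $O(k)$ can be computed in $2^{O(k)}$ time.
\end{lemma}

\begin{proof}
The \emph{depth} of a vertex is its distance from $\ax o$. Let $\gamma$ be the path of Lemma~\ref{lem:axis}. It is compact and avoids $t^\pm$, so the $r$-th vertex of any ray from $o$ to a point of $\gamma$ has depth $r-O(1)$. For fixed $r$, rays to sufficiently close points of $\gamma$ have their $r$-th vertices within distance $O(1)$. Also, $tz(r)$ is within distance $O(1)$ of the $r$-th vertex of a ray from $o$ to $t\xi$. Following $\gamma$, we obtain a path from $z(r)$ to $tz(r)$ in $B(o,r+c)$ whose vertices have depth at least $r-c$, where $c$ does not depend on $r$.

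Let $K=2c+2R+2$ and $z_i=z(iK)$. Let $C_i$ consist of this path for $r=iK$ and the part of the ray between $z_i$ and $z_{i+1}$. The depths in layer $i$ lie in $[iK-c,(i+1)K+c]$, so we have a ladder. To compute one, try all $2^{O(k)}$ geodesics of length $(k+1)K$ from $o$ in place of the ray. For each, check the depths and the displacements by $F$, and look for the paths by breadth-first search.
\end{proof}

\section{The algorithm}\label{sec:alg}

The goal of this section is to prove Theorem~\ref{thm:alg}. We cannot guess the positions of separator vertices, as there are exponentially many. Instead, we extend $H$ to a slightly larger graph on which being an embedding is a local condition. The size of the extension is controlled by the next lemma; compare the bound on convex hulls in tilings used in~\cite{IK}.

\begin{lemma}\label{lem:hull}
Let $A\ni1$ be a finite connected set in a Cayley graph of $\Gamma$. Then only $O(|A|)$ elements lie on geodesics from $1$ to elements of $A$.
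\end{lemma}

\begin{proof}
Let $(x|y)$ be the Gromov product at $1$. For a small constant $\eps>0$, the chain inequality behind visual metrics~\cite[Chapter~7]{GH} says that every sequence $x_i,\dots,x_m$ with $i<m$ satisfies $e^{-\eps(x_i|x_m)}=O\big(\sum_{j>i}e^{-\eps(x_{j-1}|x_j)}\big)$.

Fix a geodesic from $1$ to each $a\in A$, and a large constant $c$. For each $r\leq|a|$, let $a$ pay $e^{-\eps(|a|-r)}$ to all elements within distance $c$ of the $r$-th vertex of its geodesic. The total payment is $O(|A|)$.

Now let $y\neq1$ lie on a geodesic from $1$ to $x\in A$. Take a path $1=x_0,\dots,x_m=x$ in $A$, and the last index $i$ with $(x_i|x)<|y|$. For $j>i$ we have $(x_j|x)\geq|y|$, so by thinness of triangles $x_j$ pays at least $e^{-\eps(|x_j|-|y|)}$ to $y$. Since $(x_{j-1}|x_j)\geq|x_j|-1$, the chain inequality gives $e^{-\eps|y|}=O\big(\sum_{j>i}e^{-\eps|x_j|}\big)$. So $y$ receives $\Omega(1)$.
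\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Components of $H$ can be embedded far apart, so we assume that $H$ is connected, with maximum degree at most that of $X$. Fix $v_0\in V(H)$.

Generate $\Gamma$ by the nontrivial elements that move $o$ by at most $1$, which we call letters. Let $S$ be the set of those that move $o$ by exactly $1$. Let $\mathcal L$ contain, for each vertex of $X$, the shortlex-least word that takes $o$ to it. Hyperbolic groups are shortlex automatic, and minimality in a coset of the finite stabilizer is first-order definable from the multiplier automata, so $\mathcal L$ is regular~\cite{Eps}. Fix a deterministic automaton for it. Prefixes of words in $\mathcal L$ are geodesic, and distinct prefixes represent distinct elements. By hyperbolicity, there is a finite ball $\Sigma\subset\Gamma$ containing the letters with the following property. If $u,u'$ are prefixes of the words of two adjacent vertices and their lengths differ by at most one, then $u^{-1}u'\in\Sigma$.

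\medskip\noindent\emph{Certificates.}
A \emph{certificate} is a graph in which every node has a level in $\{0,\dots,n\}$ and a state of the automaton, and carries at most one vertex of $H$. Edges have labels in $\Sigma$, with inverse labels in the two directions. Every node has exactly one loop, labeled $1$, and the edges leaving a node have distinct labels. We require the following.
\begin{enumerate}
\item Each vertex of $H$ is carried by exactly one node, and this node has an accepting state. A node has level $0$ if and only if it carries $v_0$, and then it has the initial state.
\item Each other node $x'$ has a designated neighbor $x$ one level lower, its \emph{parent}. The label of $(x,x')$ is a letter that takes the state of $x$ to the state of $x'$.
\item If $x$ is the parent of $x'$, the edge $(x,x')$ has label $a$, some edge $(x,y)$ has label $\sigma$, and $a^{-1}\sigma\in\Sigma$, then there is an edge $(x',y)$ with label $a^{-1}\sigma$. Conversely, every non-loop edge arises in this way in one of its directions.
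\item The nodes carrying adjacent vertices of $H$ are joined by an edge with label in $S$. In the induced variant, the nodes carrying non-adjacent vertices are not.
\end{enumerate}
In a certificate the parent edges form a tree, which assigns distinct words $u_x$ to the nodes. By condition~3 and induction on the sum of the levels, each edge $(x,y)$ has label $u_x^{-1}u_y$. Map the vertex carried by $x$ to $u_xo$. This is injective because these words are in $\mathcal L$, and it preserves edges by condition~4. If two images $u_xo,u_yo$ are adjacent, then applying condition~3 alternately along the two words gives an edge $(x,y)$ with label in $S$. So in the induced variant the embedding is induced.

Conversely, take an embedding (induced, if required) with $v_0\mapsto o$. Use the prefixes of the words of the image vertices as nodes, and let the edges be generated from the loops by condition~3. This is a certificate, and by Lemma~\ref{lem:hull} it has $O(n)$ nodes. The map $x\mapsto u_xo$ has bounded fibers and takes adjacent nodes to vertices at bounded distance. So the certificate is contained in a bounded blowup of a bounded power of an $O(n)$-vertex subgraph of $X$. In bounded degree these operations increase treewidth by a constant factor~\cite{KB}, so the certificate has treewidth $O(\tau(n))$.

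\medskip\noindent\emph{Finding a certificate.}
Let each node also declare its degree. Apart from the requirement that each vertex is carried exactly once, all conditions can be checked on closed neighborhoods. After adding to each bag its neighbors, every closed neighborhood lies in a bag, and the width is still $O(\tau(n))$.

We generate certificates bottom-up by the introduce, forget and join operations of a tree decomposition of this width. A node is \emph{checked} in a bag that contains as many of its edges as it declared. Only checked nodes may be forgotten, no node may exceed its declared degree, and no vertex may be carried twice. The \emph{type} of a partial certificate records the labeled graph on the current bag, which of its nodes are checked, their numbers of edges to forgotten nodes, and the set $U\subseteq V(H)$ carried by forgotten nodes.

By condition~4, $U$ is a union of components of the graph obtained from $H$ by deleting the vertices carried by the bag. Since $H$ is connected and has bounded degree, there are $O(\tau(n))$ such components (as in~\cite{MT}). Hence there are $n^{O(\tau(n))}$ types. The operations depend only on types, so we can compute all reachable types in $n^{O(\tau(n))}$ time. We accept if the type with an empty bag and $U=V(H)$ is reachable.
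\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}(i) and (ii)]
If $\Gamma$ is virtually free, then $X$ has bounded degree and is quasi-isometric to a tree, so $\tau(n)=O(1)$. If $Q\geq1$, then $n$-vertex subgraphs of $X$ have balanced separators of size $O(n^{1-1/Q+\eps})$ for all $\eps>0$~\cite[Theorem~6.1]{HMT}. Their treewidth therefore has the same order. In both cases we apply Theorem~\ref{thm:alg}.
\end{proof}

For the tilings in Table~\ref{tab} we use instead the bounds of~\cite{KB}, namely $\tau(n)=O(\log n)$ for $d=2$ and $\tau(n)=O(n^{1-1/(d-1)})$ for $d\geq3$.

\section{Lower bounds}\label{sec:lower}

\subsection{A quasi-polynomial lower bound}\label{sec:wall}

We prove Theorem~\ref{thm:class}(iii), of which Theorem~\ref{thm:tiling} is a special case. The reduction has three steps. We turn \GT\ into constraints on differences of integers, construct paths that tie two bricks together while letting them slide, and finally build a wall of bricks.

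\paragraph*{Step 1: from \GT\ to differences.}
Consider the digraph of \emph{variables} $(a,b)$ with $1\leq a\leq k+1$ and $0\leq b\leq k+2$. For $0\leq b\leq k+1$, \emph{row} $b$ consists of the \emph{straight} arcs $(a,b)\to(a,b+1)$ and the \emph{diagonal} arcs $(a,b)\to(a+1,b+1)$. All straight arcs together with the diagonal arcs of row $0$ form a spanning tree. We call them \emph{tree arcs}.

\begin{lemma}\label{lem:diff}
Given an instance of \GT, an integer $w\geq1$, and positive multiples $m_0,\dots,m_{k+1}$ of $4w$, we can compute a bound $s_{\max}=\poly(k,N,\max_bm_b)$ and integer sets $S_e\subseteq[-s_{\max},s_{\max}]$ for the arcs $e$ such that:
\begin{enumerate}
\item[(a)] If $e$ is a tree arc of row $b$, then $S_e\subseteq m_b\mathbb Z$.
\item[(b)] If the instance has a solution, then there are multiples $s_\alpha$ of $\gcd_bm_b$ with $|s_\alpha|\leq s_{\max}$ and $s_\beta-s_\alpha\in S_e$ for each arc $e=(\alpha,\beta)$.
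\item[(c)] If there are integers $s_\alpha$ such that $s_\beta-s_\alpha$ has distance less than $w$ from $S_e$ for each arc $e=(\alpha,\beta)$, then the instance has a solution.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $W_{a,0}=W_{a,k+1}=[N]^2$, $M=N\max_bm_b+1$, $\mu=m_0M^2$ and $\nu_b=m_bM^{b\bmod2}$. The straight arc from $(a,b)$ gets the set $\{\nu_by\mid y\in[N]\}$. The diagonal arc from $(a,b)$ gets $\{\mu x+\nu_by\mid(x,y)\in W_{a,b}\}$. Then (a) is clear. For (b), extend a solution by $y_0=y_{k+1}=1$ and let
\[s_{(a,b)}=\sum_{a'<a}\mu x_{a'}+\sum_{b'<b}\nu_{b'}y_{b'}.\]

For (c), round the differences on the straight and diagonal arcs from $(a,b)$ to the nearest allowed values $u_{a,b}$ and $d_{a,b}$. For $a\in[k]$ and $0\leq b\leq k$, two paths from $(a,b)$ to $(a+1,b+2)$ give
\[u_{a,b}+d_{a,b+1}=d_{a,b}+u_{a+1,b+1},\]
because the two sides are multiples of $4w$ that differ by less than $4w$. Compare their three digits in base $M$. We find that $d_{a,b}$ and $d_{a,b+1}$ encode the same $x$, that $u_{a,b}$ and $d_{a,b}$ encode the same $y$, and that $d_{a,b+1}$ and $u_{a+1,b+1}$ encode the same $y$. So for $a,b\in[k]$, the pair in $W_{a,b}$ encoded by $d_{a,b}$ has the form $(x_a,y_b)$.
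\end{proof}

\paragraph*{Step 2: tethers.}
Fix a ladder of radius $\rho$ and seven consecutive layers $i,\dots,i+6$. The \emph{lower post} $P$ is the union of the cells $(0,i),(0,i+1),(0,i+2)$. The \emph{upper post} $P'$ is the union of $(0,i+4),(0,i+5),(0,i+6)$. We join the posts by a U-shaped path that works like the slide of a trombone.

\begin{lemma}\label{lem:tether}
We can compute a positive integer $m(i)=2^{O(\rho)}$ with the following property. Given $s_{\max}$, there is an $L=\poly(2^\rho,s_{\max})$ such that for each multiple $s$ of $m(i)$ with $|s|\leq s_{\max}$ there is an induced path $U_s$, called a \emph{tether}, with these properties:
\begin{itemize}
\item It lies in layers $i+2,\dots,i+4$ and columns $-L,\dots,L$, and avoids $P^+\cup t^sP'^+$.
\item Its length is at most $L$ and does not depend on $s$.
\item It runs from $v$ to $t^sv'$, where $v,v'$ do not depend on $s$. These ends are its only vertices adjacent to $P^+$ and to $t^sP'^+$, respectively.
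\end{itemize}
The computation takes $\poly(2^\rho,s_{\max})$ time.
\end{lemma}

\begin{proof}
Consider the graph induced by layer $i+2$ and its finite quotient by $\ax$. A closed walk in the quotient has \emph{winding} $j$ if it lifts to a walk from some $u$ to $t^ju$. Among closed walks of positive winding, the ratio of length to winding is minimized by a cycle. Its length and winding are $2^{O(\rho)}$, so it can be found by breadth-first search. By minimality, a bi-infinite lift of this cycle is a geodesic of the layer, and hence an induced path. Translate it so that it meets the cell $(0,i+2)$, and call it the \emph{lower rail}. Define the \emph{upper rail} in layer $i+4$ in the same way. For some $j=2^{O(\rho)}$, the element $t^j$ shifts the rails along themselves, by $\ell$ and $\ell'$ edges respectively. Let $m(i)=j(\ell+\ell')$.

Take the cells $(0,i+2),(0,i+3),(0,i+4)$ and the halves of the two rails that lead from them towards column $-\infty$. The rails are far from each other, so this set induces a connected graph of size $2^{O(\rho)}$ with two pendant rays. It therefore contains a bi-infinite induced path $U$ that follows the rails outside a \emph{bend} of size $2^{O(\rho)}$.

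Let $x_0$ be a sufficiently large multiple of $j$, of size $2s_{\max}+2^{O(\rho)}$. For $s=m(i)\sigma$, consider the translate $t^{x_0+j\ell'\sigma}U$. Its bend is far to the right of $P$ and $t^sP'$. Its lower leg meets $P$ and is far from $t^sP'$, and its upper leg meets $t^sP'$ and is far from $P$. Walk from the bend along each leg up to the first vertex adjacent to $P^+$ or $t^sP'^+$, and let $U_s$ be the path between these two vertices. Since the rails are $t^j$-invariant, the ends have the form $v$ and $t^sv'$. Compared with $U_0$, the lower leg gains $\ell\ell'\sigma$ edges, and the upper leg gains $\ell'(\ell'\sigma-s/j)=-\ell\ell'\sigma$ edges. So the length is constant.
\end{proof}

\paragraph*{Step 3: the wall.}
Compute a ladder of height $6(k+2)$ by Lemma~\ref{lem:ladder}, with its parameter $w$. Apply Lemma~\ref{lem:diff} with $m_b=4w\cdot m(6b)$. Let $L$ be the largest of the resulting bounds in Lemma~\ref{lem:tether}. With $C\geq1$ from Lemma~\ref{lem:pin}, put
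\[L'=L+2R+2+2\rho,\qquad s^*=CL'(k+3)^2,\qquad D=10(s^*+s_{\max}+w).\]
All these numbers are $\poly(2^k,N)$, and we may take them to be integers.

Each variable $\alpha$ gets a connected union of cells $A_\alpha$, its \emph{core}. The core of $(a,b)$ starts as a \emph{bar}, consisting of the cells $(x,6b)$ with
\[6D(2a-b)+D\;\leq\;x\;\leq\;6D(2a-b+2)-D.\]
The straight and diagonal arcs from $(a,b)$ get the \emph{base columns} $6D(2a-b)$ and $6D(2a-b+1)$, respectively. For an arc $e=(\alpha,\beta)$ with base column $y$, the bars of $\alpha$ and $\beta$ lie in layers $i=6b$ and $i+6$, and both cover the columns $y+D,\dots,y+5D$. Between them we build the \emph{coupling} of $e$:
\begin{itemize}
\item Add to $A_\beta$ a \emph{probe}, consisting of the cells in column $y+3D$ and layers $i+3,\dots,i+6$.
\item For each integer $s$ with $|s|\leq s^*$ at distance at least $w$ from $S_e$, add to $A_\alpha$ a \emph{tooth}, consisting of the cells in column $y+3D+s$ and layers $i,\dots,i+3$.
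\item If $e$ is a tree arc, then for both $x=y+2D$ and $x=y+4D$ add the post $t^xP$ to $A_\alpha$ and the post $t^xP'$ to $A_\beta$.
\end{itemize}
The graph $H$ is the disjoint union of the \emph{bricks} $X[A_\alpha^+]$, together with a copy of $t^xU_0$ for each pair of posts. Each end of this copy is joined to its neighbors in the corresponding brick. Thus $H$ can be computed in $\poly(2^k,N)$ time.

\begin{lemma}\label{lem:complete}
If the instance has a solution, then $H$ is isomorphic to an induced subgraph of $X$.
\end{lemma}

\begin{proof}
Take the integers $s_\alpha$ of Lemma~\ref{lem:diff}(b), and place the brick of $\alpha$ using $t^{s_\alpha}$. For a tree arc $(\alpha,\beta)$, place the tether of column $x$ on $t^{s_\alpha+x}U_{s_\beta-s_\alpha}$. By Lemmas~\ref{lem:diff}(a) and~\ref{lem:tether}, this path exists, has the right length, and has the right neighbors at its ends.

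Recall that cells are far if their layers differ by at least two or their columns differ by at least $w$. By the choice of $D$, each tether is far from the other tethers and from all core cells outside its own two posts. For the same reason, cells of different cores are far, except possibly for a probe and a tooth of the same arc $e=(\alpha,\beta)$. After the shifts, the columns of the probe and of the tooth for $s$ differ by $|s_\beta-s_\alpha-s|$. This is at least $w$ because $s_\beta-s_\alpha\in S_e$. So the placement is injective and creates no additional edges.
\end{proof}

\begin{lemma}\label{lem:sound}
If $H$ has an embedding, then the instance has a solution.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:rigid}, each core $A_\alpha$ is placed by some $g_\alpha\in\Gamma$. Consider a tree arc $(\alpha,\beta)$ with base column $y$, and let $x\in\{y+2D,y+4D\}$. The tether of column $x$ gives a path of length at most $L+2R+2$ in $H$ between a vertex of $A_\alpha$ and a vertex of $A_\beta$, both of which lie in $B(t^xo,\rho)$. Hence $g_\alpha^{-1}g_\beta$ moves $t^xo$ by at most $L'$. Apply Lemma~\ref{lem:pin} to its conjugate by $t^{y+2D}$. Since $F$ commutes with $t$, we get $g_\alpha^{-1}g_\beta\in t^sF$ with $|s|\leq CL'$.

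The tree arcs connect all variables. So after composing the embedding with an automorphism, we have $g_\alpha=t^{s_\alpha}f_\alpha$ for all $\alpha$, where $f_\alpha\in F$ and any two of the $s_\alpha$ differ by at most $s^*$.

Let $e=(\alpha,\beta)$ be any arc, and suppose that $s=s_\beta-s_\alpha$ has distance at least $w$ from $S_e$. Let $x$ be the column of the probe, and let $z=z_{i+3}$. The probe contains $t^xz$, and the tooth for $s$ contains $t^{x+s}z$. These vertices are mapped to $t^{x+s_\beta}f_\beta z$ and $t^{x+s_\beta}f_\alpha z$, both of which are within distance $R$ of $t^{x+s_\beta}z$. By Lemma~\ref{lem:rigid}, this last vertex lies in the images of both bricks, contradicting injectivity. So Lemma~\ref{lem:diff}(c) applies.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:tiling} and~\ref{thm:class}(iii)]
The two lemmas establish the reduction. A polynomial recognition algorithm would solve \GT\ in $\poly(2^k,N)$ time, which implies $\mathsf{FPT}=\mathsf{W[1]}$.

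For the second bound we follow~\cite{KB}. Split the $m$ clauses of a formula into $k=O(\sqrt m)$ groups of size $O(\sqrt m)$. Let $W_{a,b}$ list the consistent pairs of satisfying assignments of groups $a$ and $b$. This is an equivalent instance with $N=2^{O(\sqrt m)}$, so $\log|V(H)|=O(\sqrt m)$. For $\eps\leq1$, an $n^{O((\log n)^{1-\eps})}$ algorithm would then solve \textsc{3-SAT} in $2^{O(m^{1-\eps/2})}$ time.
\end{proof}

\subsection{Higher conformal dimension}

We now prove Theorem~\ref{thm:class}(iv). The factor $2^{O(k)}$ above is the price of $k$ parallel layers. We show that for $Q>1$ parallel tracks are available at polynomial cost.

Under the hypothesis of (iv), $\Gamma$ has an infinite quasiconvex subgroup $\Lambda$ that is not virtually Fuchsian and does not split over a finite or virtually cyclic subgroup. This follows from work of Carrasco and Mackay~\cite{CM}, and is stated in this form in~\cite{HM}. Thus $\partial\Lambda$ is connected and has no local cut point~\cite{Bow}. Choose $t$ and $F$ by applying $(*)$ to $\Lambda$. The set $\Omega=\partial\Lambda\setminus\{t^\pm\}$ is path-connected, so any $\xi\in\Omega$ satisfies the conclusion of Lemma~\ref{lem:axis}.

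A \emph{track} of period $j$ is the union of the $\langle t^j\rangle$-translates of a path from some vertex $v$ to $t^jv$.

\begin{lemma}\label{lem:tracks}
Let $K$ be a constant. Given $l$, we can compute in $\poly(l)$ time tracks $T_1,\dots,T_l$ of a common period $j=\poly(l)$, and paths $P_i$ of length $O(\log l)$ from $T_i$ to $\ax o$. Each $T_i$ has distance more than $K$ from $\ax o$, and from $T_{i'}\cup P_{i'}$ for all $i'\neq i$.
\end{lemma}

\begin{proof}
The orbit map of $\Lambda$ is an equivariant quasi-isometric embedding. So it suffices to prove the lemma, for arbitrary $K$, in a Cayley graph $Y$ of $\Lambda$. Depth now means distance from $\ax$ in $Y$, and $r$ is always larger than a suitable constant.

We first recall how $Y$ is related to $\Omega$. For each $\eta\in\Omega$ choose a ray to $\eta$ from its coarse projection to $\ax$, and a vertex $\eta(r)$ of depth $r$ on it. Geodesics in $Y$ extend to rays up to bounded error~\cite{BM}. So for each vertex $u$ of depth $r$ we can choose $\eta_u\in\Omega$ with $\dist(u,\eta_u(r))=O(1)$. All choices are made $t$-equivariantly. As $\ax$ acts properly and cocompactly on $\Omega$, there is a proper invariant metric $d$ on $\Omega$ that is locally bi-Lipschitz to a visual metric, of parameter $a>1$ say. By thinness of triangles,
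\begin{equation}\label{eq:visual}
\dist(\eta(r),\eta'(r))=2\max\{0,\,r+\log_ad(\eta,\eta')\}+O(1)\qquad\text{if }d(\eta,\eta')\leq1,
\end{equation}
and this distance is at least $2r-O(1)$ otherwise.

The space $\partial\Lambda$ is linearly connected~\cite{BK} and annularly linearly connected~\cite{M10}. Hence there is a constant $\lambda\geq1$ such that the following hold at small scales in $\Omega$. Any two points $\eta,\eta'$ are joined by a path of diameter at most $\lambda d(\eta,\eta')$. Any two points at distance $\sigma$ from a point $\eta$ are joined by a path in the annulus $\{\sigma/\lambda\leq d(\eta,\cdot)\leq\lambda\sigma\}$.

Let $G_r$ be the graph on the vertices of depth $r$ in which two vertices are adjacent if their distance is at most a large constant. By~\eqref{eq:visual}, a path in $\Omega$ yields a walk in $G_r$ through vertices $\eta(r)$ with $\eta$ on the path. Conversely, for an edge $uu'$ of $G_r$, the points $\eta_u,\eta_{u'}$ are joined by a path of diameter $O(a^{-r})$. The graph $G_r$ is $t$-periodic and has two ends. Let $\kappa(r)\geq1$ be the least size of a vertex set separating them.

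\medskip\noindent\emph{Claim.} $\kappa(r+h)\geq2\kappa(r)$ for some constant $h$. Hence $\kappa(r)$ grows exponentially.

\smallskip\noindent\emph{Proof of claim.}
This is a counting analogue of Mackay's splitting of arcs~\cite{M10}. Let $Z\subseteq V(G_{r+h})$ with $|Z|<2\kappa(r)$. Call the points $\eta_v$ with $v\in Z$ \emph{obstacles}, counted with multiplicity. By~\eqref{eq:visual}, there is a $\delta=O(a^{-r-h})$ such that a path in $\Omega$ avoiding the open $\delta$-balls around the obstacles yields a walk avoiding $Z$. We construct such a path between the two ends.

Let $c$ be a large constant. Any point of $\Omega$ is within $ca^{-r}$ of $\eta_u$ for at most $b=O(1)$ vertices $u$ of $G_r$. Call $u$ \emph{heavy} if at least $2b$ obstacles are within $ca^{-r}$ of $\eta_u$. There are at most $|Z|/2<\kappa(r)$ heavy vertices, so some path between the ends of $G_r$ avoids them. For large $c$, it yields a path $\gamma$ in $\Omega$ such that each ball of radius $a^{-r}$ centered on $\gamma$ contains fewer than $2b$ obstacles. Choose $h$ so that $\lambda^2(3\lambda^2)^{4b}\delta<a^{-r}/8$.

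Start with the $\delta$-balls around the obstacles within distance $a^{-r}/2$ of $\gamma$. Whenever the closed $\lambda^2$-dilates of two balls meet, replace both by the $3\lambda^2$-dilate of the larger one, which contains them. A ball formed from $i$ obstacles has radius at most $(3\lambda^2)^i\delta$. No ball is ever formed from $2b$ or more obstacles. Indeed, the first such ball would be formed from fewer than $4b$, so it would lie within $a^{-r}$ of a point of $\gamma$.

For each final ball of radius $\sigma$, replace the part of $\gamma$ between its first and last points at distance $\lambda\sigma$ from the center (if any) by a path in the annulus with radii $\sigma$ and $\lambda^2\sigma$. The $\lambda^2$-dilates are disjoint, so the resulting path avoids all the balls. It stays within $a^{-r}/4$ of $\gamma$, so it also avoids the $\delta$-balls of the other obstacles. Thus $Z$ does not separate the ends.\hfill$\Box$

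\medskip\noindent\emph{Removing near misses.}
Following an idea of~\cite{M08}, we replace the vertices of $G_r$ by connected sets that either intersect or are well separated. Let $h'$ be a constant to be chosen; the implicit constants in this paragraph do not depend on it. For $u\in V(G_r)$, consider the vertices $v$ of depth $r+h'$ in $B(u,h'+c')$. Here $c'$ is a constant so large that these sets intersect for adjacent vertices of $G_r$. The points $\eta_v$ are within $O(a^{-r})$ of $\eta_u$. By linear connectivity, these vertices therefore lie in a connected set $J_u\subseteq B(u,h'+O(1))$ whose depths are $r+h'+O(1)$. We find such sets equivariantly by brute force. If $J_u$ and $J_{u'}$ are within distance $h'$, then~\eqref{eq:visual} gives $d(\eta_u,\eta_{u'})=O(a^{-r})$. So for each $u$ there are at most $b'=O(1)$ such vertices $u'$.

Let $h'=(2b'+1)K$. While two of the sets are disjoint and within distance $K$, add a shortest connecting path to one of them, and do the same for all translates of the pair. By induction, each set receives at most $b'$ paths, and only pairs originally within distance $h'$ are treated. Let $G$ be the intersection graph of the final sets. It is $t$-periodic, has bounded degree, and contains $G_r$. Non-adjacent vertices of $G$ have sets at distance more than $K$.

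\medskip\noindent\emph{Non-adjacent periodic paths.}
The quotient $\bar G=G/\ax$ has size $2^{O(r)}$. It is a simple graph, because nontrivial powers of $t$ move vertices of depth $r$ by at least $2r-O(1)$. By Menger's theorem, $\kappa(r)$ disjoint paths of $G$ cross any long stretch of periods. Project them to $\bar G$, divide by the number of periods, and take a limit. This gives a circulation with load at most $1$ on each vertex and total winding $\kappa(r)$. By the integrality of minimum cost circulations, we can compute disjoint cycles of positive winding in $\bar G$ whose total winding is at least $\kappa(r)$.

A \emph{chord} is an edge that is not on these cycles but has both ends on them. We remove all chords by the contraction argument of Hendrey, Norin, Steiner and Turcotte~\cite{HNST}. Partition $E(\bar G)$ into $O(1)$ induced matchings, and treat them in turn. Let $M$ be the set of chords in the current matching. In the multigraph formed by the cycles and $M$, contract $M$. The cycles with weight $1/2$ form a feasible circulation there, so we can find disjoint cycles with at least half the total winding. Undo the contraction.

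No edge of $M$ is a chord of the new cycles. No edge $uv$ of an old cycle is a chord either: both $u$ and $v$ would then be incident to edges of $M$, which is an induced matching. So the chords in $M$ have disappeared and no new chords have appeared.

We end with chordless cycles whose total winding $V$ is at least a constant fraction of $\kappa(r)$. A cycle of winding $j$ lifts to $j$ paths, each invariant under $t^j$, and all $V$ lifts are pairwise non-adjacent in $G$. There are at most $\sqrt{2V}$ different windings, so some $j=2^{O(r)}$ is shared by at least $\sqrt{V/2}$ lifts. The sets $J_u$ along each of these lifts contain a track of period $j$. These tracks have pairwise distance more than $K$, and depth $r+O(1)$.

Join each track to $\ax$ by a shortest path. Each such path comes within distance $K$ of $O(r)$ tracks. Hence we can greedily select at least $\sqrt V/O(r)$ tracks such that no selected path comes within distance $K$ of another selected track. By the claim, some $r=O(\log l)$ gives $l$ tracks.
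\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}(iv)]
We reduce from \GT\ in $\poly(k,N)$ time. Take a ladder of height $6$, which has constant radius. Apply Lemma~\ref{lem:tracks} with a large constant $K$ to get a track $T_\alpha$ and a path $P_\alpha$ for each variable $\alpha$. Apply Lemma~\ref{lem:diff} with all $m_b$ equal to $4wj\cdot m(0)$. Define $L'$ and $s^*$ as before, and let $D$ be a sufficiently large polynomial in $k$ and $N$.

Give the arcs distinct multiples of $8D$ as base columns. For an arc $(\alpha,\beta)$ with base column $y$, add to $A_\alpha$ a bar in layer $0$ and columns $y,\dots,y+5D$. Add to $A_\beta$ a bar in layer $6$ and columns $y+D,\dots,y+6D$. Build the coupling of the arc between these bars as before.

Next, link the lower bar to $T_\alpha$. For this, add to $A_\alpha$ a $\langle t^j\rangle$-translate of $P_\alpha$ that ends at some $t^xo$ with $|x-y|\leq j$, and a geodesic from there to the cell $(y,0)$. This geodesic stays within a distance of $\ax o$ that does not depend on $K$ or $j$. Link the upper bar to $T_\beta$ in the same way at column $y+6D$. Finally, add to each core a connected piece of its track that contains the starting points of all its links. The cores are now connected and have polynomial size. Define $H$ from them as before.

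The proof of Lemma~\ref{lem:sound} uses only the couplings and the connectivity of the cores, so it applies unchanged. In the proof of Lemma~\ref{lem:complete}, all shifts are now multiples of $j$, so they preserve every track. Thus each track remains far from the ladder, from the other tracks, and from the links of other cores. Each link is far from all couplings, from the other links and from the bars of other cores, by the choice of $D$. Within the ladder the argument is unchanged.
\end{proof}

\section{Conclusion}

We have shown that, under almost-ETH, recognizing hyperbolic grid graphs is \textsf{NP}-intermediate and the known quasi-polynomial running time is nearly optimal. This is the middle case of a classification by conformal dimension. Three directions remain open.
\begin{itemize}
\item \textbf{Trees.} Our bricks are rigid because they contain entire balls. Is it still hard to decide whether a tree is a subgraph of $T_{p,q}$?
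\item \textbf{Optimal exponents.} For $Q>1$ our reduction does not match the exponent $1-1/Q$ of the algorithm. Is this exponent optimal, for instance in $\Hyp^3$?
\item \textbf{Other hosts.} Can the torsion condition in Theorem~\ref{thm:class}(iv) be removed? What happens when vertex stabilizers are infinite, as in hyperbolic buildings?
\end{itemize}

\appendix
\section{A note on regular tilings}\label{app}

We first check that the graph of a compact regular tiling of $\Hyp^d$ has finite vertex stabilizers. Let the $2$-faces be $p$-gons with angle $\theta$. We claim that every $p$-cycle bounds a $2$-face. This is well known for $d=2$. For $d\geq3$ we have $d\leq4$ and $p\leq5$. Two edges at a vertex form an angle of at least $\theta$, with equality only if they lie in a common $2$-face. By Reshetnyak's majorization theorem, a $p$-cycle has the same side lengths as a convex polygon in $\Hyp^2$ whose angles are at least as large. By Cauchy's arm lemma, all these angles equal $\theta$. Since $p\leq5$, this determines all diagonals of the cycle, so the cycle is planar and bounds a face.

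Hence an automorphism that fixes a vertex $v$ and its neighbors fixes all $2$-faces at $v$ pointwise. In the graph of the vertex figure at a neighbor $u$ of $v$, it then fixes a vertex and all its neighbors. For the graph of a regular polytope this forces the identity. So the automorphism fixes all neighbors of $u$, and by induction it is trivial. In particular, the symmetry group of the tiling has finite index in $\Gamma$, and $\Gamma$ is virtually torsion-free by Selberg's lemma.

\begin{proposition}
Given $H$ and $q\geq7$ in unary, it is \textsf{NP}-hard to decide whether $H$ is a subgraph of $T_{3,q}$.
\end{proposition}

\begin{proof}
Take an instance $a_1,\dots,a_{3m}$ of the strongly \textsf{NP}-hard problem \textsc{3-Partition}, where $\sum_ia_i=mb$ and $b/4<a_i<b/2$. Let $q=m(b+2)$. The neighbors of $o$ induce a $q$-cycle. Delete from $B(o,3)$ a total of $m$ runs of $b$ consecutive neighbors of $o$, leaving two neighbors between consecutive runs. The remaining vertices are covered by a family of triangles that is connected through shared edges. Every triangle of $T_{3,q}$ is a face, so any embedding of the remaining graph agrees with an automorphism. For each $i$, add a path on $a_i$ new vertices, all joined to $o$. The resulting graph embeds if and only if these paths can be packed into the deleted runs.
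\end{proof}

\end{document}
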